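\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title{Simplicial complexes of optimal girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_d(n,m)$ be the largest possible size of the smallest $d$-cycle mod $2$ in a $d$-complex with $n$ vertices and $m$ facets. Dotterrer, Guth and Kahle found $g_2(n,n^{2+\alpha})$ up to a factor $n^\eps$ for fixed $0<\alpha<1/2$. We find $g_2(n,m)$ up to an absolute constant for all $m$ outside a window $cn^{5/2}<m<2n^{5/2}$. Below the window its order, once finite, is $n^6/m^2$, and above the window it is $\log n/\log(m/n^{5/2})$. In every dimension we prove that $g_d(n,m)$ has order $(n^{d+1}/m)^d$ for $\binom{n-1}{d}<m\le cn^{d+1-\gamma_d}$, where $\gamma_d\le 1/2$ and $\gamma_d\sim d\,2^{-d-1}$. This formula fails for exponents below $2^{1-d}$.

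The proofs rest on new bounds for the number of complexes without a free face.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{girth} of a $d$-dimensional simplicial complex is the least number of facets in a nonzero $d$-cycle with coefficients in $\Z/2$. Write $g_d(n,m)$ for the largest girth of a $d$-complex with $n$ vertices and $m$ facets. It is finite exactly when $m>\binom{n-1}{d}$. We are interested in how quickly it falls as $m$ grows.

For graphs the fall is abrupt: the Moore bound gives $g_1(n,2n)=O(\log n)$. Aronshtam, Linial, \L uczak and Meshulam \cite{ALLM} showed that higher dimensions are different. Their results imply that $g_d(n,Kn^d)\ge c_{d,K}n^d$ for $d\ge2$ and every fixed $K$. Dotterrer, Guth and Kahle \cite{DGK} then proved that, for fixed $0<\alpha<1/2$ and $\eps>0$ and large $n$,
\[
n^{2-2\alpha-\eps}\le g_2(n,n^{2+\alpha})\le 4n^{2-2\alpha}.
\]
For $\alpha>1/2$ the girth is bounded, by an argument of S\'os, Erd\H{o}s and Brown \cite{SEB}.

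Our first theorem removes the factor $n^\eps$, reaches the exponent $5/2$ itself, and gives the order of the girth on the other side of the transition.

\medskip
\noindent\textbf{Theorem \ref{thm:two}.} \emph{There is an absolute constant $c>0$ such that, with absolute implied constants,}
\[
g_2(n,m)=
\begin{cases}
\Theta\bigl(n^6/m^2\bigr) & \text{if } \binom{n-1}{2}<m\le cn^{5/2},\\[1ex]
\Theta\Bigl(\dfrac{\log n}{\log (m/n^{5/2})}\Bigr) & \text{if } 2n^{5/2}\le m\le\binom n3 .
\end{cases}
\]
\medskip

So the girth drops from order $n$ to order $\log n$ while $m$ changes by a constant factor. The complexes we construct have a stronger property: every subcomplex smaller than the stated lower bound collapses to a graph. The lower bounds therefore hold for all coefficient groups at once.

Our second theorem treats every dimension. Put
\[
\gamma_d=\frac12\quad(2\le d\le7),\qquad
\gamma_d=\frac{d+2}{2^{d+1}-3d^2}\quad(d\ge8).
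\]

\medskip
\noindent\textbf{Theorem \ref{thm:all}.} \emph{For each $d\ge2$ there is $c>0$ such that}
\[
g_d(n,m)=\Theta_d\Bigl(\bigl(n^{d+1}/m\bigr)^d\Bigr)
\qquad\text{if }\ \tbinom{n-1}{d}<m\le cn^{d+1-\gamma_d}.
\]
\medskip

The girth is bounded once $m\ge n^{d+1-2^{1-d}+\eps}$ (Theorem \ref{thm:upper2}), so the exponentially small number $\gamma_d$ is within a factor $O(d)$ of the best possible. For $d\ge3$ we do not locate the transition exactly.

As in \cite{DGK}, we take a random complex and delete a facet from each small cycle, and the difficulty lies in counting. We count \emph{cores}, which are complexes in which every face of codimension one lies in at least two facets. A minimal $2$-core becomes collapsible when one triangle is removed. Running the collapse backwards gives an economical description of the core, and the following bound.

\medskip
\noindent\textbf{Theorem \ref{thm:count2}.} \emph{The number of minimal $2$-cores with $f$ triangles and a given vertex set is at most $C^ff^{f/2}$.}
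\medskip

Passing to links then gives the exponent $1/2$ in every dimension. At higher densities the two-dimensional links contain small cycles that cannot all be deleted, and a different argument is needed. We reveal the facets of a core in random order and bound the information that each one carries. The result is Theorem \ref{thm:countd}.

\section{Notation and concepts}

We identify a $d$-complex with its set of \emph{facets}, which have $d+1$ vertices each. Faces with $d$ vertices are \emph{ridges}. The \emph{degree} $\deg\tau$ of a face is the number of facets containing it. In particular $\deg\emptyset$ is the number of facets. A complex with $n$ vertices and $m$ facets has \emph{density} $m/\binom n{d+1}$. It is \emph{strongly connected} if any two facets are joined by a chain of facets in which consecutive ones share a ridge.

\begin{defn}
A nonempty $d$-complex is a \emph{cycle} if all its ridges have even degree, and a \emph{core} if all its ridges have degree at least two. A cycle or core is \emph{minimal} if it properly contains no cycle or core, respectively.
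\end{defn}

Minimal cycles and minimal cores are strongly connected. The link of a vertex in a cycle or core is a cycle or core of one dimension less. The support of a nonzero $d$-cycle over any abelian group is a core, and a $d$-complex containing no core collapses to dimension $d-1$. Define $g_d^*(n,m)$ like $g_d(n,m)$, with cores in place of cycles. Then $g_d^*\le g_d$, and both are nonincreasing in $m$.

\begin{defn}
Fix disjoint \emph{color classes} $V_1,\dots,V_{d+1}$. A $d$-complex is \emph{balanced} if each facet has one vertex in each class. For a facet $\sigma$ and a set $S$ of colors, $\sigma_S$ is the face of $\sigma$ with those colors.
\end{defn}

The Linial--Meshulam complex $Y_d(n,p)$ contains each $(d+1)$-subset of $[n]$ as a facet independently with probability $p$ \cite{LM}. Logarithms are natural. The constants $c,C>0$ depend only on $d$ and may change from line to line. Bounded values of $n$ affect only the constants in our main theorems, so we assume that $n$ is large.

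\section{Upper bounds on $g_d(n,m)$}

The arguments in this section are known. We repeat them to obtain the dependence on the parameters that we need. The first is the sampling argument of \cite{DGK}.

\begin{thm}\label{thm:upper1}
If $m>\binom{n-1}{d}$ and $p=m/\binom n{d+1}$, then
\[
g_d(n,m)\le\frac{(d+1)^d}{d!}\,p^{-d}+1.
\]
\end{thm}

\begin{proof}
Let $k=\lfloor(d+1)/p\rfloor+1$. The hypothesis says that $p>(d+1)/n$, so $k\le n$. By averaging, some $k$ vertices span at least $p\binom k{d+1}>\binom{k-1}{d}$ facets. The boundary map of the complete $d$-complex on $k$ vertices has rank $\binom{k-1}d$. So any $\binom{k-1}d+1$ of these facets contain a cycle.
\end{proof}

The second is the suspension argument of \cite{SEB}, iterated as in \cite{NP}.

\begin{thm}\label{thm:upper2}
\begin{enumerate}
\item If $m=\lambda n^{5/2}$ with $\lambda\ge2$, then $g_2(n,m)\le4\log n/\log\lambda$.
\item If $m\ge n^{d+1-2^{1-d}+\eps}$, then $g_d(n,m)$ is bounded in terms of $d$ and $\eps$.
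\end{enumerate}
\end{thm}

\begin{proof}
Suppose that the average $d$-set of vertices lies in $k\ge2$ facets. By convexity and averaging, there are two vertices whose links have at least
\[
\binom nd\frac{k^2}{4}\Big/\binom n2
\]
facets in common. A cycle in the common link suspends to a cycle of twice the size. Recall also the Moore bound: a graph with $n$ vertices and at least $\delta n$ edges, where $\delta>2$, has a cycle of length at most $2+2\log n/\log(\delta-1)$.

In (1) we have $k\ge6\lambda\sqrt n$, so the common link has at least $9\lambda^2n$ edges. It has a cycle of length at most $2+\log n/\log\lambda\le2\log n/\log\lambda$, since $\lambda\le\sqrt n$.

In (2), passing to a common link turns density $p$ into density at least $cp^2$. After $d-1$ steps we reach a graph with at least $cn^{1+\eps}$ edges, and this has a cycle of bounded length.
\end{proof}

\section{Complexes with large girth}

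\subsection{Overview}
We now prove the main theorems, using two counts that are established in Sections \ref{sec:two} and \ref{sec:high}. Let $\gamma_d^*=1/2$ for $2\le d\le7$, and $\gamma_d^*=(d+1)/(2^d-d^2)$ for $d\ge8$.

\begin{thm}\label{thm:two}
There is an absolute constant $c>0$ such that both $g_2(n,m)$ and $g_2^*(n,m)$ are
\begin{enumerate}
\item $\Theta(n^6/m^2)$ if $\binom{n-1}2<m\le cn^{5/2}$;
\item $\Theta\bigl(\log n/\log(m/n^{5/2})\bigr)$ if $2n^{5/2}\le m\le\binom n3$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:all}
For each $d\ge2$ there is $c>0$ such that
\[
g_d(n,m)=\Theta_d\Bigl(\bigl(n^{d+1}/m\bigr)^d\Bigr)
\qquad\text{if }\ \tbinom{n-1}{d}<m\le cn^{d+1-\gamma_d}.
\]
The same holds for $g_d^*$, with $\gamma_d^*$ in place of $\gamma_d$.
\end{thm}

Only the lower bounds remain to be proved, and Theorem \ref{thm:two}(1) is the case $d=2$ of Theorem \ref{thm:all}. The next lemma reduces Theorem \ref{thm:all} to the top of its range.

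\begin{lem}\label{lem:reduce}
Let $a,\gamma>0$. Suppose that for every large $N$ there is a $d$-complex on $N$ vertices, of density at least $aN^{-\gamma}$, having no cycle with at most $aN^{\gamma d}$ facets. If $n$ is large and $p=m/\binom n{d+1}\le an^{-\gamma}$, then
\[
g_d(n,m)\ge2^{-\gamma d}a^{d+1}p^{-d}.
\]
The same holds for cores and $g_d^*$.
\end{lem}

\begin{proof}
Take $N=\lfloor(a/p)^{1/\gamma}\rfloor\ge n$. The given complex has density at least $p$, so some $n$ of its vertices span at least $m$ facets. Finally, $N^\gamma\ge2^{-\gamma}a/p$.
\end{proof}

\subsection{Dimension two}

\begin{lem}\label{lem:expect}
There is an absolute constant $A\ge1$ such that, for $f\le n$, the expected number of minimal cores with $f$ triangles in $Y_2(n,p)$ is at most $n^2(Ap\sqrt n)^f$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:count2}, such a core has at most $f/2+2$ vertices, and each vertex set carries at most $C^ff^{f/2}$ of them. The number of vertex sets is
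\[
\sum_{v\le f/2+2}\binom nv\le\Bigl(\frac nf\Bigr)^{f/2+2}\sum_{v\ge0}\frac{f^v}{v!}\le n^2e^f\Bigl(\frac nf\Bigr)^{f/2}.
\]
Each core is present with probability $p^f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(2)]
Write $m=\lambda n^{5/2}$. If $2m>\binom n3$, then $\log n/\log\lambda$ is bounded and there is nothing to prove. Otherwise take $p=2m/\binom n3\le13\lambda/\sqrt n$, and put
\[
g=\frac{\log n}{2\log(13A\lambda)}\ge c\,\frac{\log n}{\log\lambda}.
\]
The expected number of minimal cores with at most $g$ triangles is at most $2n^2(13A\lambda)^g=2n^{5/2}\le m$. Delete one triangle from each. On average at least $m$ triangles survive, so $g_2^*(n,m)\ge g$.
\end{proof}

\subsection{The exponent $1/2$ in every dimension}

\begin{proof}[Proof of Theorem \ref{thm:all} for $d\le7$]
The argument works for any $d\ge2$. Take $Y=Y_d(n,p)$ with $p=a/\sqrt n$, where $a=\min\{1/(2A),\,1/(16(d+1))\}$. Let $2\le j\le d$, and let $\tau$ be a set of $d-j$ vertices. Call a minimal $j$-core in the link of $\tau$ \emph{bad} if either
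\begin{itemize}
\item $j=2$ and it has at most $n$ facets, or
\item $j\ge3$ and it has more than $n$ facets but at most $\sqrt n$ vertices.
\end{itemize}
By Lemma \ref{lem:expect}, the expected number of bad cores with $j=2$ is at most $n^{d-2}\cdot n^2$.

For $j\ge3$, note that a set of $k$ vertices contains at most $k^{j+1}(4(j+1)k)^{f-1}$ strongly connected $j$-complexes with $f$ facets. Indeed, such a complex is described by a rooted plane tree on its facets, the root facet, and, for every other facet, the vertex dropped from its parent and the vertex added. Taking $k=\lfloor\sqrt n\rfloor$, the expected number of bad $j$-cores is at most
\[
n^{d-j}\,2^n\,n^{j/2}\sum_{f>n}\bigl(4(d+1)a\bigr)^f\le n^d.
\]
Delete from $Y$ one facet for each bad core, so as to destroy it. This costs at most $dn^d$ facets on average, so some outcome $X$ has density at least $p/2$.

We claim that every $j$-core in the link of $d-j$ vertices of $X$ has more than $\max\{n,\,n^{j/2}/(j+1)!\}$ facets. This holds for $j=2$. Let $j\ge3$, and consider a minimal such core, with $f$ facets. By induction each of its vertices has degree more than $\max\{n,\,n^{(j-1)/2}/j!\}$. In particular $f>n$. Since the core is not bad, it has more than $\sqrt n$ vertices. Summing their degrees gives $(j+1)f>n^{j/2}/j!$, which proves the claim. Now take $j=d$ and apply Lemma \ref{lem:reduce}.
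\end{proof}

\subsection{High dimensions}

\begin{proof}[Proof of Theorem \ref{thm:all} for $d\ge8$]
Divide $[n]$ into $d+1$ nearly equal color classes. Keep each balanced facet independently with probability $1/(2Cn^{\gamma_d})$, where $C$ is the constant of Theorem \ref{thm:countd}. By that theorem, the expected number of minimal cycles with at most $n^{\gamma_dd}$ facets is at most $n^d\sum_{f\ge1}2^{-f}=n^d$. After deleting a facet from each, at least $cn^{d+1-\gamma_d}$ facets remain on average. Lemma \ref{lem:reduce} finishes the proof. The argument for cores is the same, with $\gamma_d^*$.
\end{proof}

\section{Counting two-dimensional cores}\label{sec:two}

\begin{thm}\label{thm:count2}
A minimal $2$-core with $f$ triangles has at most $f/2+2$ vertices. The number of such cores with vertex set $[v]$ is at most $C^ff^{f/2}$.
\end{thm}

We will describe a core by the isomorphism types of its vertex links, together with a small set of edges from which all the others can be recovered. Counting complexes by means of a collapse is an established idea; see for example \cite{Ben}.

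\begin{proof}
Let $K$ be a minimal core with $f$ triangles, $f_1$ edges and vertex set $[v]$. Then $2f_1\le3f$.

\smallskip
\emph{Seeds.} Remove one triangle from $K$. What is left contains no core, so we can remove its triangles one at a time, each having an edge that lies in no other remaining triangle. In reverse order we obtain triangles $\sigma_1,\dots,\sigma_{f-1}$ and edges $\eta_t\subset\sigma_t$ such that $\eta_t\not\subset\sigma_{t'}$ for $t'<t$. The $\eta_t$ are distinct. Call the other $s=f_1-f+1$ edges \emph{seeds}. Each edge of $\sigma_t$ other than $\eta_t$ is either a seed or some $\eta_{t'}$ with $t'<t$.

The boundaries of the $\sigma_t$ are linearly independent in the cycle space of the graph of $K$, which is connected. Hence $f-1\le f_1-v+1$, and so $v\le f/2+2$.

\smallskip
\emph{Profiles.} Let $a_x$ be the number of edges at the vertex $x$, and let $b_x=\deg x$. Number the edges at each $x$ from $1$ to $a_x$. There are $\prod_xa_x!$ ways to do this. Call the pairs $(x,i)$ with $i\le a_x$ \emph{ports}, so that each edge has two ports. Let $k(x,i)$ be the degree of the edge with port $(x,i)$.

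The numbers $a_x$ and $k(x,i)$ form the \emph{profile} of the numbered core. The $k(x,i)$ are positive and sum to $6f$, so there are at most $2^{9f}$ profiles. The profile determines $f_1$, each $b_x=\frac12\sum_ik(x,i)$, and
\[
P=\prod_{\text{edges }\eta}(\deg\eta)^{\deg\eta}=\prod_{(x,i)}k(x,i)^{k(x,i)/2}.
\]

\smallskip
\emph{The description.} Fix a profile. We record three things.

(a) For each $x$, record its link as a graph on the ports of $x$. This graph has $b_x$ edges and degrees $k(x,i)$. Counting pairings of half-edges shows that there are at most $(2b_x)^{b_x}/\prod_ik(x,i)!$ such graphs. Since $k!\ge(k/e)^k$, the total number of choices is at most $C^fP^{-2}\prod_xb_x^{b_x}$.

(b) Record the set of pairs of ports that form seeds. The number of choices is at most
\[
(2f_1^2)^s/s!\le f^s\exp(2f_1^2/f)\le C^ff^s.
\]

(c) For each $t$, write $\sigma_t=xyz$ with $\eta_t=yz$, and mark the edge of the link of $x$ that corresponds to $\sigma_t$. Its ends are the ports at $x$ of $xy$ and $xz$. In the link of $y$, the port of $yx$ has $\deg(xy)$ neighbors, listed in increasing order, and one of them is the port of $yz$. Write its position in this list on the first end of the marked edge. Label the other end in the same way, using the link of $z$.

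There are at most $2^{3f}$ sets of marked edges. An end at the port $(x,i)$ has $k(x,i)$ possible labels. Each triangle is marked at most once, so an edge $\eta$ accounts for at most $\deg\eta$ labeled ends. Thus every marking that occurs has at most $P$ labelings.

\smallskip
\emph{The description determines the numbered core.} Say that an edge is known once we have matched its two ports. The seeds are known from (b). Suppose that the two ends of a marked edge at $x$ are ports of known edges $xy$ and $xz$. Then its labels and the links of $y$ and $z$ give the two ports of $yz$. Apply this rule as long as possible. By induction on $t$, every $\eta_t$ becomes known. The links then give all the triangles.

\smallskip
\emph{The count.} Multiply the three bounds and divide by the number of numberings. Since $b^a/a!\le e^b$, the contribution of one profile to the number of cores is at most
\[
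C^ff^sP^{-1}\prod_x\frac{b_x^{b_x}}{a_x!}\le C^ff^sP^{-1}\prod_xb_x^{b_x-a_x}.
\]
We evaluate this on any core with the given profile. For an edge $\eta$ put $u_\eta=(\deg\eta-2)/2$, so that $0\le u_\eta\le\deg\eta$. Then
\[
b_x-a_x=\sum_{\eta\ni x}u_\eta,\qquad s=\frac f2+1-\sum_\eta u_\eta .
\]
Using $w\le e^w$, we obtain
\[
f^sP^{-1}\prod_xb_x^{b_x-a_x}
\le f^{f/2+1}\prod_{\eta=xy}\Bigl(\frac{b_xb_y}{f\deg\eta}\Bigr)^{u_\eta}
\le f^{f/2+1}\exp\Bigl(\sum_{\eta=xy}\frac{b_xb_y}{f}\Bigr).
\]
As $\sum_xb_x=3f$, the last sum is at most $9f/2$. Summing over profiles completes the proof.
\end{proof}

\section{Counting balanced cores}\label{sec:high}

Write $r=d+1$, and fix color classes $V_1,\dots,V_r$ of size at most $n$.

\begin{thm}\label{thm:countd}
Let $d\ge8$ and let $n$ be large. For $f\le n^{\gamma_dd}$, the number of minimal balanced $d$-cycles with $f$ facets is at most $n^d(Cn^{\gamma_d})^f$. The same bound holds for the number of all balanced $d$-cores, with $\gamma_d^*$ in place of $\gamma_d$ throughout.
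\end{thm}

Here is the plan. In Subsection \ref{sub:vertices} we show that a balanced core has few vertices compared with its number of facets. In Subsection \ref{sub:histories} we describe a core one facet at a time, and assign a cost to the description. In Subsection \ref{sub:cost} we show that, in a random order, a facet costs about $\frac1d\log f$, apart from the cost of naming new vertices. A facet containing a vertex of small degree costs far less, and this saving pays for the names.

\subsection{Vertices of balanced cores}\label{sub:vertices}

Call a $d$-complex \emph{$\rho$-thick} if every set $U$ of its vertices satisfies $|U|\le d+\rho|B|$, where $B$ is the set of facets meeting $U$.

\begin{lem}\label{lem:degree}
In a balanced $d$-core, a face with $r-k$ vertices has degree at least $2^k$. Consequently the core is $(d+1)2^{-d}$-thick.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $\tau$ be a face missing the color $i$, and let $\sigma\supset\tau$ be a facet. The ridge of $\sigma$ missing $i$ lies in a second facet. So $\tau$ extends by two different vertices of color $i$. The two extensions lie in disjoint sets of at least $2^{k-1}$ facets each. For the last statement, $2^d|U|\le\sum_{x\in U}\deg x\le r|B|$.
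\end{proof}

For cycles we can gain a factor of almost two. We use the balanced lower bound theorem of Goff, Klee and Novik \cite{GKN} and Klee and Novik \cite{KN}, in the form proved by Oba \cite[Corollary 4.4]{Oba}: \emph{if $d\ge2$, a minimal balanced $d$-cycle with $v$ vertices and $f_1$ edges satisfies}
\begin{equation}\label{eq:oba}
2f_1\ge3dv-2dr.
\end{equation}
(This is the inequality $2h_2\ge dh_1$, where $h_1=v-r$ and $h_2=f_1-dv+\binom r2$.) We pass from edges to facets by summing over links, as in the McMullen--Perles--Walkup reduction. Put $\rho_d=(d+2)2^{-d-1}$.

\begin{lem}\label{lem:lbt}
For $d\ge2$, a strongly connected balanced $d$-cycle with $v$ vertices and $f$ facets satisfies $v\le d+\rho_df$.
\end{lem}

\begin{proof}
Partition the facets into minimal cycles. These can be ordered so that each one after the first shares a ridge, and hence $d$ vertices, with an earlier one. So it is enough to treat minimal cycles.

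We use induction on $d$. For $d=2$, the boundaries of any $f-1$ triangles are independent. Thus $f-1\le f_1-v+1$, and $2f_1\le3f$ gives $v\le2+f/2$.

Let $d\ge3$. If the link of a vertex has several strongly connected components, split the vertex into one copy for each component. This preserves the incidences between facets and ridges, so the result is a minimal balanced cycle with $f$ facets and more vertices. We may therefore assume that all vertex links are strongly connected. Applying the induction hypothesis to them and summing gives
\[
2f_1\le(d-1)v+r^22^{-d}f.
\]
Together with \eqref{eq:oba}, this yields
\[
r^22^{-d}f\ge(2d+1)v-2dr\ge\frac{2r^2}{d+2}\,(v-d).
\]
The second inequality is an equality at $v=2r$. It holds for $v\ge2r$ because $(2d+1)(d+2)\ge2r^2$. And $v\ge2r$, since a core has at least two vertices of each color.
\end{proof}

\begin{lem}\label{lem:thick}
For $d\ge2$, every minimal balanced $d$-cycle is $\rho_d$-thick.
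\end{lem}

\begin{proof}
Given $U$, let $B_1,B_2,\dots$ be the strongly connected components of $B$, and let $U_i$ be the set of vertices of $U$ that appear in $B_i$. If some $B_i$ is a cycle, then it is the whole complex and Lemma \ref{lem:lbt} applies.

Otherwise each $B_i$ has nonzero boundary. A ridge meeting $U$ has all its facets in one component, so the ridges of this boundary avoid $U$. Form $B_i'$ from $B_i$ by replacing the vertices of $U_i$ with new vertices of the same colors. Then $B_i$ and $B_i'$ have no common facet and have the same boundary. Their union is a strongly connected balanced cycle with $2|B_i|$ facets and at least $2|U_i|+d$ vertices. Lemma \ref{lem:lbt} gives $|U_i|\le\rho_d|B_i|$, and we sum over $i$.
\end{proof}

\subsection{Histories}\label{sub:histories}

Let $K$ be a balanced complex with $f$ facets. For a facet $\sigma$ and a set $S$ of colors, write $\ell_\sigma(S)=\log\deg\sigma_S$. Given an order of the facets, call a face of $\sigma$ \emph{old} if it lies in an earlier facet, and \emph{new} otherwise.

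\begin{defn}
A \emph{history} of $K$ consists of an order of the facets, an order of the colors for each facet, and a \emph{hint} for each facet $\sigma$ and color $j$. A hint is one of the following:
\begin{itemize}
\item the symbol $*$, which costs $\log n$;
\item a set $S$ of colors that precede $j$ in the order for $\sigma$, such that $\sigma_{S\cup\{j\}}$ is old. This costs $\ell_\sigma(S)-\ell_\sigma(S\cup\{j\})$.
\end{itemize}
The cost of a history is the sum of the costs of its hints.
\end{defn}

The next lemma is a form of Kraft's inequality. The use of a random order is in the spirit of Radhakrishnan's proof of Br\'egman's theorem \cite{Rad}.

\begin{lem}\label{lem:kraft}
Let $\mathcal F$ be a family of balanced complexes with $f$ facets. Suppose that each member has a random history in which the order of the facets is uniform and $\E[\cost]\le f\log f+M$. Then $|\mathcal F|\le C^fe^M$.
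\end{lem}

\begin{proof}
List the facets of a history as $\sigma^1,\dots,\sigma^f$. Let $D(t,S)$ be $\deg\sigma^t_S$ if this face of $\sigma^t$ is new, and $0$ if it is old. The \emph{type} of the history records, for each $t$, the color order, the hints and the numbers $D(t,S)$. Since $\sum_tD(t,S)=f$ for each $S$, there are at most $C^f$ types.

Fix a type. A complex with a history of this type is determined by listing the $rf$ vertices of its facets in the prescribed order. Suppose that a beginning of the list is given, and that the next entry is the vertex $x$ of color $j$ in $\sigma^t$. If the hint is $*$, there are at most $n$ choices of $x$, each with $e^{-\cost}=1/n$. If the hint is $S$, then the choice $x$ has
\[
e^{-\cost}=\deg(\sigma^t_S\cup\{x\})/\deg\sigma^t_S .
\]
Both faces lie in earlier facets, so these degrees are determined by the type and the earlier facets. Evaluating them in any one complex that extends the given beginning, we see that the ratios sum over $x$ to at most $1$.

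It follows that $\sum e^{-\cost}\le1$ over all complexes and histories of one type. The sum over all types is at most $C^f$. On the other hand, the random history of a member of $\mathcal F$ takes each value with probability at most $1/f!$. By Jensen's inequality, that member contributes at least
\[
f!\,\E[e^{-\cost}]\ge f!\,f^{-f}e^{-M}\ge e^{-f-M}. \qedhere
\]
\end{proof}

We always choose hints by the following rule. Fix a facet $\sigma$, and rename the colors so that its color order is $1,\dots,r$. Write $[i]=\{1,\dots,i\}$ and $[0]=\emptyset$. The hint for $j$ is $[i]$, where $i<j$ is as large as possible with $\sigma_{[i]\cup\{j\}}$ old. If the vertex $\sigma_{\{j\}}$ is itself new, the hint is $*$.

For distinct colors $a,b\notin S$, put
\[
I_\sigma(a,b\mid S)=\ell_\sigma(S)-\ell_\sigma(S\cup\{a\})-\ell_\sigma(S\cup\{b\})+\ell_\sigma(S\cup\{a,b\}).
\]
Define the \emph{excess} of $\sigma$, with the colors renamed as above, by
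\begin{equation}\label{eq:excess}
W(\sigma)=\sum_{1\le i<j\le r}\mathbf 1\bigl[\sigma_{[i]\cup\{j\}}\text{ is new}\bigr]\,I_\sigma(i,j\mid[i-1]).
\end{equation}

\begin{lem}\label{lem:cost}
If $K$ has $v$ vertices and the hints follow this rule, then
\[
\cost\le f\log f+v\log(n/f)+rf+\sum_\sigma W(\sigma).
\]
\end{lem}

\begin{proof}
Fix $\sigma$. Put $h_j(i)=\ell_\sigma([i])-\ell_\sigma([i]\cup\{j\})$ for $0\le i<j$, and $h_j(-1)=\log n$. Subfaces of old faces are old, so the cost of the hint for $j$ telescopes as
\[
h_j(j-1)+\sum_{i=0}^{j-1}\mathbf 1\bigl[\sigma_{[i]\cup\{j\}}\text{ is new}\bigr]\bigl(h_j(i-1)-h_j(i)\bigr).
\]
The terms $h_j(j-1)$ sum over $j$ to $\log f$. The terms with $i\ge1$ sum to $W(\sigma)$. The term with $i=0$ is $\log(n\deg x/f)$ if $x=\sigma_{\{j\}}$ is new, and zero otherwise. Each vertex is new exactly once, and $\sum_x\log\deg x\le rf$.
\end{proof}

\subsection{The excess of a facet}\label{sub:cost}

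Now let $K$ be a balanced core, and order its facets uniformly at random. A face $\tau$ of a given facet is new with probability $1/\deg\tau$. We give two ways to order the colors of a facet.

\begin{lem}\label{lem:light}
If $\sigma$ has a vertex of degree at most $L$, then its colors can be ordered so that
\[
\E W(\sigma)\le d\,2^{1-d}\log f+r^2\log L.
\]
\end{lem}

\begin{proof}
Put the color of that vertex first, and fix any order of the others. Degrees decrease under inclusion and are at least one, so $I_\sigma(a,b\mid S)\le\ell_\sigma(S)$. Hence each term of \eqref{eq:excess} with $i\ge2$ is at most $\log L$. Each of the $d$ terms with $i=1$ is at most $\log f$, and by Lemma \ref{lem:degree} it is present with probability at most $2^{1-d}$.
\end{proof}

\begin{lem}\label{lem:heavy}
Let $d\ge8$. There are numbers $R(\sigma)\ge0$ with $\sum_\sigma R(\sigma)\le df$ such that each facet $\sigma$ has a random color order, depending on the order of the facets, for which
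\[
\E W(\sigma)\le\frac1d\log f+R(\sigma).
\]
\end{lem}

\begin{proof}
For $1\le i\le d$, let $J_i(\sigma)$ and $R_i(\sigma)$ be the averages of the positive and negative parts of $I_\sigma(a,b\mid S)$ over all $(a,b,S)$ with $|S|=i-1$. Put $R(\sigma)=\sum_iR_i(\sigma)$.

\smallskip
\emph{The negative parts are small.} Fix $(a,b,S)$, and group the facets by their face with colors $S\cup\{a,b\}$. This gives
\[
\sum_\sigma e^{-I_\sigma(a,b\mid S)}
\le\sum_\tau\sum_{x\in V_a}\sum_{y\in V_b}\frac{\deg(\tau\cup\{x\})\deg(\tau\cup\{y\})}{\deg\tau}
=\sum_\tau\deg\tau=f,
\]
where $\tau$ runs over the faces with colors $S$. The negative part of a number $I$ is at most $e^{-I}$. So $\sum_\sigma R_i(\sigma)\le f$ for each $i$.

\smallskip
\emph{The positive parts telescope.} Fix $\sigma$, and let $\ell_i$ be the average of $\ell_\sigma(S)$ over sets of size $i$. Then $J_i-R_i=\ell_{i-1}-2\ell_i+\ell_{i+1}$. Since $\ell_0=\log f$ and $\ell_r=0$,
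\[
\sum_{i=1}^di\,(J_i-R_i)=\ell_0-r\ell_d+d\ell_r\le\log f.
\]
Therefore
\begin{equation}\label{eq:budget}
\sum_{i=1}^d\frac id\,J_i\le\frac1d\log f+R(\sigma).
\end{equation}

\smallskip
\emph{The color order.} For each color $a$, fix a facet $\sigma^{(a)}\ne\sigma$ containing the ridge of $\sigma$ that misses $a$. These $r$ facets are distinct. Choose a uniform order of the colors, independent of the order of the facets. Then rearrange the last three colors so that the facets $\sigma^{(a)}$ belonging to positions $r$, $r-1$, $r-2$ appear in that order. The final color order is again uniform. It is also independent of the rank of $\sigma$ among itself and these three facets.

We now bound the terms of \eqref{eq:excess} for each $i$, replacing $I_\sigma$ by its positive part.
\begin{itemize}
\item For $i=d$ there is one term, with expectation at most $J_d$.
\item For $i=d-1$ there are two terms. Their faces are the ridges missing the colors in positions $r$ and $r-1$. The first can be new only if $\sigma$ is earliest among the four facets. The second can be new only if $\sigma$ is one of the earliest two. The total expectation is at most $(\frac14+\frac12)J_{d-1}$.
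\item For $i=d-k$ with $2\le k\le d-1$, the sum over $j$ is unchanged by rearranging the last three colors. So we may use the original color order, which is independent of the order of the facets. There are $k+1$ terms, and each face has $r-k$ vertices. By Lemma \ref{lem:degree}, the total expectation is at most $(k+1)2^{-k}J_{d-k}$.
\end{itemize}
In view of \eqref{eq:budget}, it remains to check that $3/4\le1-1/d$, which is clear, and that
\[
(k+1)2^{-k}\le1-k/d\qquad(2\le k\le d-1).
\]
The left side is a convex sequence in this range, so it suffices to check the endpoints. They read $d\ge8$ and $d^2\le2^{d-1}$, and both hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:countd}]
Take $(\rho,\gamma)=(\rho_d,\gamma_d)$ for minimal cycles, and $(\rho,\gamma)=((d+1)2^{-d},\gamma_d^*)$ for cores. By Lemmas \ref{lem:thick} and \ref{lem:degree}, each complex $K$ to be counted is $\rho$-thick. In both cases $\gamma d\le1$ and $\rho\le d\,2^{1-d}$, and substitution gives
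\begin{equation}\label{eq:param}
\rho/\gamma+d\,(d\,2^{1-d}-\rho)=1-d\,2^{-d}.
\end{equation}
Put $L=\gamma\log n$. Then $\log f\le dL$ and $f\le n$.

Let $U$ be the set of vertices of $K$ of degree at most $L$, and let $B$ be the set of facets meeting $U$. There are at most $rf/L$ other vertices, so
\[
v\log(n/f)\le d\log n+\rho|B|\log(n/f)+rf/\gamma .
\]
Order the facets uniformly. Order the colors by Lemma \ref{lem:light} for facets in $B$, and by Lemma \ref{lem:heavy} for the others.

Charge each facet of $B$ its expected excess together with $\rho\log(n/f)$. By \eqref{eq:param}, this charge is at most
\[
\rho\log n+(d\,2^{1-d}-\rho)\log f+r^2\log L\le(1-d\,2^{-d})L+r^2\log L,
\]
which is at most $L$ when $n$ is large. Every other facet $\sigma$ has expected excess at most $L+R(\sigma)$. Lemma \ref{lem:cost} now gives
\[
\E[\cost]\le f\log f+d\log n+fL+Cf.
\]
By Lemma \ref{lem:kraft}, there are at most $C^fn^de^{fL}=n^d(Cn^\gamma)^f$ such complexes.
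\end{proof}

\section{Comments}

\subsection{Comparison with earlier work}
Minimal cores were counted in \cite{ALLM}. There it is shown that, with high probability, the only minimal cores in $Y_d(n,K/n)$ with at most $(2^{d+2}d^3K)^{-d^4}n^d$ facets are boundaries of simplices. For the extremal problem with $m=Kn^d$, Theorem \ref{thm:all} gives the correct order $K^{-d}n^d$, and it allows $K$ to be as large as $cn^{1-\gamma_d}$.

The lower bound in \cite{DGK} comes from showing that there are at most $C_\delta^ff^{f/2}w^{-(1-\delta)w}$ connected closed triangulated surfaces with $f$ triangles and $w$ vertices, up to isomorphism. Such a surface is a minimal core with at most $6f$ automorphisms, so Theorem \ref{thm:count2} gives this bound with $\delta=0$. For orientable surfaces, finer asymptotics are due to Budzinski and Louf \cite{BL}. We work with all minimal cores because this is what yields collapsibility and arbitrary coefficients.

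Newman and Pavelka \cite{NP} combined random complexes with the balanced lower bound theorem to avoid $d$-spheres at density $cn^{-(d+1)/(2^{d+1}-2)}$, assuming that the number of spheres is exponential in the number of facets. The idea of restricting to balanced complexes comes from their paper. Our exponent $\gamma_d$ is $1+O(1/d)$ times theirs. Theorem \ref{thm:all} is unconditional and concerns all cycles, but it does not exclude very large spheres, so neither result implies the other.

\subsection{Open questions}
In dimension two, we do not know whether the girth falls from linear to logarithmic at a sharp threshold $m\sim\lambda_0n^{5/2}$.

For $d\ge3$, the best exponent in Theorem \ref{thm:all} lies between $2^{1-d}$ and $\gamma_d$. A complex of girth greater than $2^{d+1}$ contains no boundary of a cross-polytope, so it gives a lower bound in the Erd\H{o}s box problem for $(d+1)$-uniform hypergraphs. The best general construction for that problem that we know of, due to Conlon, Pohoata and Zakharov \cite{CPZ}, has density $n^{-(1+o(1))d\,2^{-d-1}}$ as $d\to\infty$. Lowering $\gamma_d$ by a constant factor for large $d$ would improve on it. Menezes \cite{Men1,Men2} has recently found denser box-free hypergraphs of uniformity three and four. It would be interesting to know whether algebraic constructions of this kind can have large girth. The first open case is $d=3$, where the exponent lies between $1/4$ and $1/2$.

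\end{document}
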